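\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
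\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Maass relations characterise Saito-Kurokawa lifts of every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzec proved that Siegel cusp forms of level $\G_0(N_1,N_2)$ attached to P-CAP representations satisfy Maass relations away from the level, under a condition on the discriminant. We find relations that hold for all Fourier coefficients and at all primes, and we prove that they characterise the Saito-Kurokawa space. The level is arbitrary, the weight is any $k\ge1$, and twists by characters are allowed. The relations involve a congruence whose modulus is best possible. We also construct an explicit isomorphism from a sum of spaces of vector valued cusp forms of weight $k-1/2$ onto the whole Saito-Kurokawa space. The main step shows that the vectors of given level in a $p$-adic Weil representation form a sum of at most two compactly induced representations.
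\end{abstract}
\maketitle

\section{Introduction}
Write $[a,b,c]=\sm{a}{b/2}{b/2}{c}$. For the group $\Sp_4(\Z)$, three spaces of cusp forms of weight $k$ coincide (see \cite{EZ,FPRS}). The first is spanned by the eigenforms whose spinor $L$-function has a pole. The second is the image of an explicit lift from weight $k-1/2$. The third is cut out by the \emph{Maass relations}
$$a(F,[a,b,c])=\sum_{r|\gcd(a,b,c)}r^{k-1}a(F,[ac/r^2,b/r,1]).$$

At higher level the first space was described by Piatetski-Shapiro \cite{PS1} in terms of CAP representations. Ibukiyama \cite{Ib} constructed a lift to $\G_0(N)$, whose image is characterised by relations of the above shape (see also Heim \cite{He}). That image is in general smaller than the first space, already for square-free $N$, as Anamby and Das show in \cite{AD}.

For general P-CAP forms, Marzec \cite{Ma} extended a method of Pitale, Saha and Schmidt \cite{PSS} and proved the following. Let $F$ have level $\G_0(N_1,N_2)$ and belong to an (untwisted) P-CAP representation. If $L|N_2^\infty$, $\gcd(a,b,c,N_2)=1$ and $\big(\frac{b^2-4ac}{p}\big)=-1$ for all $p|N_1$, then
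\begin{equation}\label{eq:marzec}
a(F,L[a,b,c])=\sum_{r|\gcd(a,b,c)}r^{k-1}a(F,L[ac/r^2,b/r,1]).
\end{equation}
Here the discriminant is restricted, and different values of $L$ are never compared. Anamby and Das \cite[\S4.8]{AD} raise the question whether these relations are sufficient. Marzec points out that no explicit construction of all P-CAP forms of a given level is known. In this paper we restore the equality of the three spaces at every level.

Let $\chi$ be a primitive Dirichlet character of conductor $f$. We say that a cuspidal representation $\Pi$ of $\GSp_4(\A)$ is \emph{of type $\chi$} if the partial spinor $L$-function of its twist by $\chi^{-1}$ has a pole at $s=3/2$. The representations that have a type are the P-CAP and B-CAP representations (Theorem \ref{thm:PS}), and those treated in \cite{Ma} are of type $1$. Let $\SK_k(N,\chi)$ be the space of $F\in S_k(\G_1(N))$ whose adelisation generates a sum of representations of type $\chi$. Working with $\G_1(N)$ loses nothing: if $F$ has principal level $N$, then $F(NZ)$ has level $\G_1(N^2)$.

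Let $\Lambda\supset\Lambda_0$ be the lattices of half-integral and of integral symmetric $2\times2$ matrices. We write $T\equiv T'\bmod M$ for $T-T'\in M\Lambda_0$. With the quadratic form $\det/M$, the lattice $M\Lambda_0$ is even of signature $(1,2)$, and its discriminant group is $D_M=\Lambda/M\Lambda_0$. Let $\rho_M$ be its Weil representation on $\C[D_M]$, as in \cite[\S4]{Bo}. Let $\cH_k(M,\chi)$ be the space of cusp forms
$$h(\tau)=\sum_{\gamma\in D_M}\sum_{m>0}c_h(m,\gamma)e(m\tau)\mathfrak e_\gamma$$
of weight $k-1/2$ that transform by $\chi(d)\rho_M$ under the metaplectic cover of $\{\sm abcd\in\SL_2(\Z):f|c\}$. Define a Fourier series $\cL_M(h)$ by
$$a(\cL_M(h),T)=\sum_{r|\cont T}\chi(r)r^{k-1}c_h\Big(\frac{\det T}{r^2M},\frac Tr\Big).$$
For $M=1$ this is Ibukiyama's lift of level $f$. Finally put
$$\cM(N,f)=\{N/(ft):\ ft|N,\ t\text{ square-free},\ \gcd(t,f)=1\}.$$

\begin{theorem}
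Let $k,N\ge1$, and let $\chi$ be primitive of conductor $f$. If $f\nmid N$, then $\SK_k(N,\chi)=0$. If $f|N$, the following are equivalent for $F\in S_k(\G_1(N))$.
\begin{enumerate}
\item[(i)] $F\in\SK_k(N,\chi)$.
\item[(ii)] There is a function $c$ on $\Q\times D_{N/f}$ such that, for every positive definite $T\in\Lambda$,
$$a(F,T)=\sum_{r|\cont T}\chi(r)r^{k-1}\,c\Big(\frac{\det T}{r^2},\ \frac Tr\bmod\frac Nf\Big).$$
\item[(iii)] $F=\sum_{M\in\cM(N,f)}\cL_M(h_M)$ with $h_M\in\cH_k(M,\chi)$.
\end{enumerate}
Moreover, $\sum_M\cL_M$ is an isomorphism from $\bigoplus_{M\in\cM(N,f)}\cH_k(M,\chi)$ onto $\SK_k(N,\chi)$.
\end{theorem}

For $\chi=1$ the sum in (ii) runs over all divisors of the content, including those that are not coprime to $N$. For $\G_0(N)$ the criterion is especially simple (Corollary \ref{cor:G0}): $F$ is of type $1$ if and only if
$$\sum_{r|\cont T}\mu(r)r^{k-1}a(F,T/r)\quad\text{depends only on $\det T$ and $\gcd(\cont T,N)$.}$$
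Corollary \ref{cor:marzec} recovers \eqref{eq:marzec} with the condition on the discriminant weakened to $\gcd(c,N_1)=1$. It also answers the question of Anamby and Das affirmatively. The examples at the end of the paper show that the condition $\gcd(c,N_1)=1$ cannot be dropped, and that the modulus $N/f$ cannot be replaced by a proper divisor.

We use the theta correspondence in place of Bessel periods. The key result is Theorem \ref{thm:local}, which determines the vectors of level $N$ in the Weil representation as a module over the metaplectic group, at every prime including $2$. Generators for such spaces of invariants go back to Howe \cite{Ho1} in the unramified case and to Waldspurger \cite{Wa} for odd $p$. Our proof combines restriction to quadrics, as in Rallis \cite{Ra}, with a variant of Eichler's criterion for the equivalence of lattice vectors.

For the converse we show that the relations force large Hecke eigenvalues, and hence a pole. Criteria of this kind at level one are surveyed in \cite{FPRS}. An adelic characterisation, which involves the Fourier coefficients of all translates of a form, is due to Piatetski-Shapiro \cite{PS3}. We do not use Arthur's classification.

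The following notation is fixed from now on.
\begin{itemize}
\item $e(x)=e^{2\pi ix}$, and $\mu$ is the M\"obius function. The character $\psi$ of $\A/\Q$ has $\psi_\infty(x)=e(-x)$. The symbol $\ind$ means compact induction.
\item $\cP$ is the set of positive definite elements of $\Lambda$; $\cont[a,b,c]=\gcd(a,b,c)$ and $\disc T=-4\det T$. The adjugate of $X$ is $X^*$, and $T\cdot A={}^t\!ATA/\det A$.
\item $G=\GSp_4$, with similitude $\nu$. For symmetric $X$ and $A\in\GL_2$ we put
$$u(X)=\sm{1_2}X0{1_2},\quad\bar u(X)=\sm{1_2}0X{1_2},\quad d(s)=\sm{s1_2}00{1_2},\quad l(A)=\sm A00{{}^t\!A^*}.$$
\item $\G_1(N)\subset\Sp_4(\Z)$ and $K_N\subset G(\hat\Z)$ consist of the $\sm ABCD$ with $C\equiv0$, $D\equiv1_2\bmod N$. For $N_1|N_2$, the group $\G_0(N_1,N_2)\subset\Sp_4(\Z)$ is defined by $N_2|C$ and $N_1|A_{12}$. We put $\G_0(N)=\G_0(1,N)$.
\item We regard $\chi$ also as a character of $\hat\Z^\times$. The idele class character $\tilde\chi$ has $\tilde\chi_p(p)=\chi(p)$ for $p\nmid f$, so it equals $\chi^{-1}$ on $\hat\Z^\times$.
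\end{itemize}

\section{Preliminaries}
\subsection{Siegel modular forms}
Since $G(\A)=G(\Q)G(\R)^+K_N$, each $F\in S_k(\G_1(N))$ has a $K_N$-invariant adelisation $\Phi_F$. Projecting $\Phi_F$ to mutually orthogonal irreducible spaces of cusp forms, we get $F=\sum_iF_i$. Here the $F_i\in S_k(\G_1(N))$ are linearly independent, and each generates an irreducible representation $\Pi_i$. We call the $F_i$ \emph{components} of $F$.

The local factors of $\Pi_i$ are unitary and infinite-dimensional. By the classification of such representations \cite[Table A.2]{RS}, the four spinor Satake parameters at $p\nmid N$ have absolute value at most $p^{1/2}$. For $p\equiv1\bmod N$ their sum is $p^{3/2-k}\lambda_i(p)$, where $\lambda_i(p)$ is the eigenvalue of $F_i$ under the Hecke operator $T(p)$. For these $p$,
$$a(F|T(p),T)=a(F,pT)+p^{k-2}\sum_Aa(F,{}^t\!ATA/p)+p^{2k-3}a(F,T/p),$$
where $A$ runs over suitable bases of the sublattices of index $p$ in $\Z^2$. If $p\nmid\disc T$, at most two of the matrices ${}^t\!ATA/p$ lie in $\Lambda$, and they have determinant $\det T$. Hecke's bound therefore gives
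\begin{equation}\label{eq:hecke}
a(F|T(p),T)=a(F,pT)+O_{F,T}(p^{k-2}).
\end{equation}

\subsection{Forms of half-integral weight}
Let $H$ be the metaplectic double cover of $\SL_2$. We write $n(\beta)=\sm1\beta01$, let $U'$ be the group of these elements, and let $t(s)$ be a lift of $\diag(s,s^{-1})$. Let $\cA$ be the space of all holomorphic cusp forms $h=\sum_{m>0}c(h,m)e(m\tau)$ of weight $k-1/2$ on congruence subgroups. It is a smooth genuine representation of $H(\Af)$, and $c(n(\beta)h,m)=\psi(-\beta m)c(h,m)$.

For $k\le2$, a \emph{unary theta series} is a series $\sum_{j\in\Z}j^{k-1}\epsilon(j)e(tj^2\tau)$ with $t\in\Q_{>0}$ and $\epsilon$ periodic. For $k=1$ every $h\in\cA$ is a sum of such series \cite{SS}, and we put $h^\theta=h$. For $k=2$ let $h^\theta$ be the orthogonal projection of $h$ to their span. For $k\ge3$ put $h^\theta=0$. We shall use Vign\'eras' theorem \cite{Vi}: \emph{if the coefficients of $h$ are supported on finitely many square classes, then $h=h^\theta$.}

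In what follows, $\lim_n$ is taken over integers $n>1$ tending to $1$ in $\hat\Z$, and $\lim_p$ is the same limit over primes.

\begin{lemma}\label{lem:limit}
For $h\in\cA$ and $m\in\Q_{>0}$ we have $\lim_nn^{1-k}c(h,n^2m)=c(h^\theta,m)$.
\end{lemma}
\begin{proof}
For a unary theta series the expression equals $c(h,m)$ once $n$ is close to $1$. The Shimura lifts of $h-h^\theta$ are cuspidal \cite{Sh,Ci}. So Deligne's bound gives $c(h-h^\theta,n^2m)\ll_{h,m,\varepsilon}n^{k-3/2+\varepsilon}$ for $n$ coprime to the level.
\end{proof}

For $F\in S_k(\G_1(N))$, the theta decomposition of the Fourier-Jacobi coefficient of index $c$ (cf.\ \cite[\S5]{EZ}) shows that
\begin{equation}\label{eq:FJ}
h_{b,c}(\tau)=\sum_aa(F,[a,b,c])\,e\big((a-\tfrac{b^2}{4c})\tau\big)
\end{equation}
lies in $\cA$ and depends only on $c$ and on $b\bmod2cN$.

\section{Local and global theta lifts}
\subsection{The Weil representation}
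Let $V$ be the space of triples $v=(x,T,y)$, with $x,y$ scalars and $T$ symmetric. The form $Q(v)=\det T-xy$ has signature $(2,3)$. Identify $v$ with the polynomial $v(Z)=x\det Z+\tr(TZ)+y$, and put
$$(v|g)(Z)=\nu(g)^{-1}\det(CZ+D)\,v(gZ),\qquad g=\sm ABCD\in G.$$
This identifies $\mathrm{PGSp}_4$ with $\mathrm{SO}(V)$. Explicitly,
\begin{equation}\label{eq:action}
\begin{aligned}
v|u(X)&=(x,\ T+xX^*,\ y+\tr(TX)+x\det X),& v|d(s)&=(sx,T,y/s),\\
v|\bar u(X)&=(x+\tr(TX^*)+y\det X,\ T+yX,\ y),& v|l(A)&=(x,T\cdot A,y).
\end{aligned}
\end{equation}
Locally and adelically, $H\times G$ acts on the Schwartz space $\cS(V)$ by the Weil representation $\omega$. It is genuine for $H$, and
$$\omega(g)\varphi(v)=\varphi(v|g),\qquad\omega(n(\beta))\varphi(v)=\psi(\beta Q(v))\varphi(v).$$
Also $\omega(t(s))\varphi(v)=\gamma_s|s|^{5/2}\varphi(sv)$, with $\gamma_s$ a root of unity. Put
$$\hat\varphi(x,T,z)=\int\varphi(x,T,y)\psi(yz)\,dy,\qquad\ell_T(\varphi)=\hat\varphi(0,T,1).$$
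Then
\begin{equation}\label{eq:torus}
\ell_T(\omega(t(s))\varphi)=\gamma_s|s|^{3/2}\hat\varphi(0,sT,1/s).
\end{equation}
For $M\ge1$ let $J_M\subset H(\Af)$ be the preimage of $\SL_2(\Af)\cap\sm{\hat\Z}{M^{-1}\hat\Z}{M\hat\Z}{\hat\Z}$.

For a smooth representation $\sigma$ of $H_p=H(\Q_p)$ and $m\in\Q_p$, let $\sigma_m$ be the largest quotient on which $n(\beta)$ acts by $\psi(\beta m)$. These functors are exact, and a vector that vanishes in every $\sigma_m$ is zero. This holds for any smooth representation of $\Q_p$ \cite{BZ}.

\begin{lemma}\label{lem:genuine}
If $\sigma$ is genuine and $w\in\sigma$ vanishes in $\sigma_m$ for all $m\ne0$, then $w=0$.
\end{lemma}
\begin{proof}
The vector $n(\beta)w-w$ vanishes in every $\sigma_m$, including $\sigma_0$. So the stabiliser of $w$ contains $U'$. Being open, it maps onto $\SL_2(\Q_p)$. The cover does not split, so the stabiliser contains the kernel of the cover. Hence $w=-w$.
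\end{proof}

\subsection{Global theta lifts}
Let $\theta(g',g;\varphi)=\sum_{v\in V(\Q)}\omega(g',g)\varphi(v)$. Integration against this kernel lifts cusp forms from $H$ to $\mathrm{PGSp}_4$ and back. We quote two results.

\begin{thm}[Piatetski-Shapiro \cite{PS1,PS2}; see also \cite{So}]\label{thm:PS}
Let $\Pi$ be an irreducible space of cusp forms on $G(\A)$ with unitary central character. The partial spinor $L$-function $L^S(s,\Pi)$ is meromorphic and has at most a simple pole at $s=3/2$. The pole occurs if and only if $\Pi$ has trivial central character and non-zero theta lift to $H(\A)$. Some twist of $\Pi$ has this pole if and only if $\Pi$ is CAP for the Siegel or the Borel parabolic.
\end{thm}

Put $\varphi_\infty(v)=\overline{v(i1_2)}^{\,k}\exp(2\pi Q(v)-\pi|v(i1_2)|^2)$. For $\varphi\in\cS(V(\Af))$ and $h\in\cA$, let $\Theta(\varphi\otimes h)$ be the integral of $\theta(\,\cdot\,,g;\varphi_\infty\otimes\varphi)$ times the adelisation of $h$. Then $\Theta$ is $G(\Af)$-equivariant and factors through the coinvariants
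$$\cX=(\cS(V(\Af))\otimes\cA)_{H(\Af)}.$$
Let $F_\xi$ be the function on the Siegel upper half space that corresponds, in weight $k$, to $\Theta(\xi)|_{G(\R)^+}$.

\begin{thm}[{Oda \cite{Od}; Borcherds \cite[Theorem 14.3]{Bo} for all $k\ge1$}]\label{thm:Bo}
Each $F_\xi$ is a holomorphic cusp form of weight $k$. There is a constant $C\ne0$ such that, for rational $T>0$,
\begin{equation}\label{eq:unfold}
a(F_{\varphi\otimes h},T)=C\int_{U'(\Af)\backslash H(\Af)}\ell_T(\omega(g')\varphi)\,c(g'h,\det T)\,dg'.
\end{equation}
If $\xi\in\cS(V(\Af))\otimes\cA$ is $J_M$-invariant, then, with a constant $C_M\neq0$,
\begin{equation}\label{eq:borcherds}
a(F_\xi,T)=C_M\sum_{r\in\Q_{>0}}r^{k-1}c\big(\hat\xi(0,T/r,r),\det T/r^2\big).
\end{equation}
\end{thm}

Here $\xi$ is viewed as an $\cA$-valued function. To compare with \cite{Bo}, note that a $J_1$-invariant $\xi$ is a vector valued cusp form for a sufficiently small lattice in $V$, and \eqref{eq:borcherds} is the expansion given there. The Iwasawa decomposition and \eqref{eq:torus} turn \eqref{eq:unfold} into \eqref{eq:borcherds}. Both sides of \eqref{eq:unfold} factor through $\cX$, and every class in $\cX$ has a $J_1$-invariant representative. So the two formulas are equivalent.

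The next lemma is an instance of Howe's theory of joint harmonics \cite{Ho3}.

\begin{lemma}\label{lem:descent}
Let $0\ne F\in\SK_k(N,\chi)$ and $\Phi=(\tilde\chi^{-1}\circ\nu)\Phi_F$. Then $\langle\Theta(\xi),\Phi\rangle\ne0$ for some $\xi\in\cX$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:PS}, $\Phi$ has trivial central character, and
$$h_\varphi(g')=\int\overline{\theta(g',g;\varphi)}\,\Phi(g)\,dg$$
is non-zero for some $\varphi\in\cS(V(\A))$. Each $h_\varphi$ is cuspidal, because its constant term unfolds to integrals of $\Phi$ over the whole group and over the Siegel unipotent radical.

At infinity use the Fock model $\C[z_1,z_2,z_3,w_1,w_2]$. The group $\mathrm{SO}(3)$ acts on the $z_j$, the group $\mathrm{SO}(2)$ acts on $w_1,w_2$ by inverse characters, and $\varphi_\infty$ corresponds to $w_1^k$. Only vectors of the same $\mathrm{SO}(3)\times\mathrm{SO}(2)$-type as $\varphi_\infty$ contribute to $h_\varphi$. They form the space $w_1^k\,\C[\sum z_j^2,w_1w_2]$. Up to non-zero constants in each term, the lowering and raising operators on $h_\varphi$ come from
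$$\textstyle\sum z_j^2+\partial_{w_1}\partial_{w_2}\qquad\text{and}\qquad w_1w_2+\sum\partial_{z_j}^2.$$
By induction on the degree, they generate this space from $w_1^k$. So $h=h_{\varphi_\infty\otimes\varphi}\ne0$ for some $\varphi\in\cS(V(\Af))$.

With the same convention on constants, the operators $P_j=z_jw_1+\partial_{z_j}\partial_{w_2}$ span $\mathfrak p^+\subset\mathfrak{sp}_4(\C)$. The lowering operator sends $w_1^k$ to a multiple of $\sum_jP_j(z_jw_1^{k-1})$. This vector contributes zero, since $\mathfrak p^-\Phi=0$. Hence $h\in\cA$, and $\langle\Theta(\varphi\otimes h),\Phi\rangle=\langle h,h\rangle\ne0$.
\end{proof}

\section{Discriminant groups and $K_N$-equivalence}
\subsection{The lattices}
For $M\ge1$ put
$$L_M=fM\Z\times M\Lambda_0\times\Z,\qquad L_M'=M\Z\times\Lambda\times f^{-1}\Z.$$
For the form $Q/M$, the lattice $L_M$ is even and $L_M'$ is its dual. We use the same symbols for their completions. Let $E_M\subset\cS(V(\Af))$ be the space of functions on $L_M'/L_M$ that satisfy
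\begin{equation}\label{eq:E}
\varphi(sx,T,y/s)=\chi(s)\varphi(x,T,y),\qquad s\in\hat\Z^\times.
\end{equation}
The group $J_M$ acts on $E_M$, through the Weil representation of $L_M'/L_M$. For a representation $W$ of $K_N$, let $W^\chi$ be the subspace on which $K_N$ acts by $\chi\circ\nu$.

\begin{lemma}\label{lem:lattice}
If $fM|N$, every $\kappa\in K_N$ preserves $L_M$ and $L_M'$, and acts on $L_M'/L_M$ as $d(\nu(\kappa))$ does. In particular $E_M\subset\cS(V(\Af))^\chi$.
\end{lemma}
\begin{proof}
At each prime, $K_N$ is generated by the $d(s)$, the $u(X)$ and $\bar u(NX)$ with $X\in\Lambda_0$, and the $l(A)$ with $A\equiv1_2\bmod N$. For the first three kinds the claim is read off from \eqref{eq:action}. For $A=\sm\alpha\beta\gamma\delta$ and $T=[a,b,c]$, the off-diagonal entry of $T\cdot A$ is $b/2+(a\alpha\beta+b\beta\gamma+c\gamma\delta)/\det A$. Hence $T\cdot A\equiv T\bmod N$, and both $l(A)$ and $d(\det A)$ act trivially.
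\end{proof}

\subsection{Vectors of level $N$}
\begin{thm}\label{thm:local}
The natural map
$$\bigoplus_{M\in\cM(N,f)}\ind_{J_M}^{H(\Af)}E_M\longrightarrow\cS(V(\Af))^\chi$$
is an isomorphism, and so is its analogue at each prime. In particular, the target is zero if $f\nmid N$.
\end{thm}
\begin{proof}
Both sides are restricted tensor products. So we work over $\Q_p$, replace $N,f,M,\chi$ by their $p$-parts, and write $K$ for the factor of $K_N$ at $p$. Apply Lemma \ref{lem:genuine} to the kernel and the cokernel. It then suffices to prove bijectivity after applying $\sigma\mapsto\sigma_m$ for each $m\ne0$.

Let $V_m=\{v:Q(v)=m\}$. Restriction identifies $(\cS(V)^\chi)_m$ with $\cS(V_m)^\chi$. Let $E_M(m)\subset E_M$ consist of the functions supported on classes with $Q\equiv m\bmod M$. The decomposition $H_p=\bigsqcup_{j\in\Z}U't(p^j)J_M$ gives $(\ind E_M)_m=\bigoplus_jE_M(p^{2j}m)$. We must therefore show that every $\varphi\in\cS(V_m)^\chi$ is uniquely a finite sum
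\begin{equation}\label{eq:expand}
\varphi(v)=\sum_{M,j}\varphi_{M,j}(p^jv),\qquad\varphi_{M,j}\in E_M(p^{2j}m).
\end{equation}
We shall use that $\Lambda_0$ is spanned by matrices of determinant zero, and that $\Lambda$ is its dual under the trace pairing.

\emph{The case $f=1$.} If $N=1$, then $M=1$, and we put $\Sigma_1=L_1'\smallsetminus pL_1'$. If $N>1$, then $M\in\{N,N/p\}$, and we put
$$\Sigma_{N/p}=L'_{N/p}\smallsetminus L'_N,\qquad\Sigma_N=L_N'\smallsetminus pL'_{N/p}.$$
The lattices $p^{-j}L_M'$ form a chain, whose successive differences are the $K$-stable sets $p^{-j}\Sigma_M$. We claim that $v\mapsto T\bmod M$ is a bijection from the $K$-orbits in $\Sigma_M\cap V_m$ to the classes $T\in D_M$ with $\det T\equiv m\bmod M$. It is well defined by Lemma \ref{lem:lattice}.

Let $v\in\Sigma_N\cap V_m$. Then $y$ is a unit, or $T\notin p\Lambda$, or $N=1$ and $x$ is a unit. In the last case $\sm0{-1_2}{1_2}0\in K$ exchanges $x$ and $y$. If $y$ is not a unit and $T\notin p\Lambda$, some $u(X)$ with $\det X=0$ makes $y$ a unit. After applying $d(y)$ we may thus assume that
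$$v=(\det T-m,\ T,\ 1).$$
The elements $\bar u(NX)$ move $T$ through its whole class modulo $N$. Conversely, this vector lies in $\Sigma_N\cap V_m$ whenever $\det T\equiv m\bmod N$. This proves the claim for $M=N$.

For $M=N/p$, every $v\in\Sigma_M$ has $x\in M\Z_p^\times$. The same argument applies, with the normal form $(M,T,(\det T-m)/M)$ and the elements $u(X)$.

By the claim, restriction identifies $E_M(m)$ with the $K$-invariant functions on $\Sigma_M\cap V_m$, for every $m\ne0$. Now $v\mapsto\varphi_{M,j}(p^jv)$ is supported on $p^{-j}L'_M$. So we can solve \eqref{eq:expand} on one set $p^{-j}\Sigma_M$ at a time, starting from the outside. The process stops, because small lattices do not meet $V_m$. The solution is unique, because the outermost non-zero term of a sum is detected on its own set $p^{-j}\Sigma_M$.

\emph{The case $f>1$.} Suppose $\varphi\in\cS(V_m)^\chi$ and $\varphi(v)\ne0$. Rescale by a power of $p$, changing $m$ accordingly, so that $v$ is primitive in the $K$-stable lattice $N\Z_p\times\Lambda\times\Z_p$. As above, we may move $v$ in its orbit so that $y$ or $x/N$ is a unit.

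Suppose that $y$ is a unit. Consider the vectors of this lattice that lie in $V_m$ and have unit last coordinate. On them, the normal form above gives
$$\varphi(x,T,y)=\chi(y)^{-1}\phi(T\bmod N)$$
for some function $\phi$. If $X\in\Lambda_0$ and $\det X=0$, then $u(X)$ preserves $T\bmod N$ and replaces $y$ by $y+\tr(TX)$. We may multiply $X$ by any element of $\Z_p$. Since $\phi(T)\ne0$, the character $\chi$ is trivial on $\Z_p^\times\cap(1+\tr(TX)\Z_p)$. Thus $f|\tr(TX)$ for all such $X$, and $T\in f\Lambda$. The same holds for every element of $T+N\Lambda_0$, so $f|N$.

The involution $(x,T,y)\mapsto(Ny,T,x/N)$ exchanges $u(X)$ with $\bar u(NX^*)$, and $d(s)$ with $d(1/s)$. So the same conclusions hold if $x/N$ is a unit. This proves the theorem when $f\nmid N$.

Now let $f|N$ and $M=N/f$. We have shown that $\varphi$ is supported on the disjoint union of the $K$-stable sets $p^{-j}\Sigma$, where
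$$\Sigma=\{v\in L_M':\ x/M\text{ or }fy\text{ is a unit}\}.$$
The functions in $E_M$ are supported on $\Sigma$. Indeed, any other class is fixed by $d(s)$ for all units $s\equiv1\bmod f/p$, and $\chi$ is non-trivial on these. It remains to see that $E_M(m)$ restricts bijectively to the equivariant functions on $\Sigma\cap V_m$.

Take a class modulo $L_M$ in $\Sigma$ with $Q\equiv m\bmod M$. By symmetry, let $fy$ be a unit. Changing $x$ by an element of $N\Z_p$, we find a vector of $V_m$ in this class. This gives injectivity. Given two such vectors, some $d(s)$ with $s\equiv1\bmod f$ makes their last coordinates equal. Since $yN\Lambda_0=M\Lambda_0$, some $\bar u(NX)$ then makes their middle coordinates equal. The first coordinates now agree because $Q=m$. So an equivariant function takes the same value at both vectors. This gives surjectivity.
\end{proof}

\section{The lift}
We first show that $\Theta$ is injective on $\cX$. Let $\sigma$ be a smooth genuine representation of $H_p$, and put $\cX_p(\sigma)=(\cS(V(\Q_p))\otimes\sigma)_{H_p}$. For symmetric $T$ with $m=\det T\ne0$ define
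$$B_T\colon\cX_p(\sigma)\to\sigma_{-m},\qquad B_T(\varphi\otimes w)=\int_{U'\backslash H_p}\ell_T(\omega(g')\varphi)\,g'w\,dg'.$$
By \eqref{eq:torus}, the integrand has compact support modulo $U'$, locally uniformly in $T$. For a smooth representation $Y$ of $G(\Q_p)$, let $Y_T$ be the largest quotient on which each $u(X)$ acts by $\psi(-\tr TX)$.

The map $B_T$ induces an isomorphism $\cX_p(\sigma)_T\cong\sigma_{-m}$. We recall this standard computation (cf.\ \cite{PS1,Ra}). After the transform $\varphi\mapsto\hat\varphi$, the group $H_p$ acts linearly on the variables $(x,z)$. The $u(X)$ act trivially on the fibre over $(0,0)$, so this fibre does not contribute. The functions vanishing there are compactly induced from the fibre over $(0,1)$, whose stabiliser in $\SL_2$ is $U'$. On that fibre $u(X)$ multiplies by the function $T'\mapsto\psi(-\tr T'X)$. Hence $\varphi\mapsto(g'\mapsto\ell_T(\omega(g')\varphi))$ identifies $\cS(V(\Q_p))_T$ with the genuine part of $\ind_{U'}^{H_p}\psi(m\,\cdot)$. Tensoring with $\sigma$ and taking coinvariants gives the claim.

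\begin{lemma}\label{lem:nondeg}
If $Y\ne0$ is a $G(\Q_p)$-submodule of $\cX_p(\sigma)$, then $B_T(Y)\ne0$ for some $T$.
\end{lemma}
\begin{proof}
Suppose not. By exactness, $Y_T=0$ for all non-degenerate $T$. We argue as in Howe's theory of rank \cite{Ho2}. For $t\ne0$, consider the largest quotient of $Y$ on which $u(\diag(0,z))$ acts by $\psi(-tz)$. It is a representation of the Jacobi group. By the Stone-von Neumann theorem, it is the tensor product of a Schr\"odinger-Weil representation and a genuine representation $\sigma'$ of $H_p$. We have $\sigma'_{-s}\cong Y_{\diag(s,t)}=0$ for $s\ne0$, so $\sigma'=0$ by Lemma \ref{lem:genuine}. Thus the $u(\diag(0,z))$ act trivially on $Y$. So does $\Sp_4(\Q_p)$, which their conjugates generate.

It follows that $Y$ contains a vector $\xi\ne0$ on which $G(\Z_p)$ acts by a character of $\nu$. By Theorem \ref{thm:local} with $N=1$, this character is trivial, and $\xi$ has a $J_1$-invariant representative $\sum_\gamma\varphi_\gamma\otimes w_\gamma$. Here $\varphi_\gamma$ is the characteristic function of $\gamma\in L_1'/L_1$, taken with $f=1$.

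Let $T=[a,b,1]$ be non-degenerate and in the class $\gamma$. By \eqref{eq:torus}, only $U'J_1$ contributes to $B_T(\xi)$. So $B_T(\xi)$ is a non-zero constant times the image of $w_\gamma$. Varying $a$, we see that $w_\gamma$ vanishes in $\sigma_{-m}$ for all non-zero $m\in Q(\gamma)+\Z_p$. It also vanishes there for $m$ outside this coset, since $n(\beta)w_\gamma=\psi(-\beta Q(\gamma))w_\gamma$ for $\beta\in\Z_p$. Lemma \ref{lem:genuine} gives $w_\gamma=0$ for all $\gamma$, a contradiction.
\end{proof}

\begin{prop}\label{prop:inj}
The map $\Theta$ is injective on $\cX$.
\end{prop}
\begin{proof}
Let $S\ni2$ be a finite set of primes, and let $\sigma\subset\cA$ be the subspace fixed by $\SL_2(\Z_p)$ for all $p\notin S$. Put $\cX_S=(\cS(V(\Q_S))\otimes\sigma)_{H(\Q_S)}$. Tensoring with the characteristic functions of $\Z_p\times\Lambda\times\Z_p$ for $p\notin S$ maps $\cX_S$ to $\cX$. These images exhaust $\cX$. So it suffices to show that the kernel $Y$ of $\Theta$ on $\cX_S$ is zero.

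Suppose $Y\ne0$. Apply Lemma \ref{lem:nondeg} at the primes of $S$ in turn. This yields $\xi\in Y$ and a matrix $T_0$ over $\Q_S$ with $B_{T_0}(\xi)\ne0$, where $B$ is now the product of the local maps. Computed by the Iwasawa decomposition, $B_T(\xi)$ is the image of a vector of $\sigma$ that is locally constant in $T$. Let $h$ be its value on a neighbourhood $\Omega$ of $T_0$.

Choose a compact open set $O\subset\det\Omega$ containing $\det T_0$. Convolution over $U'(\Q_S)$ with the Fourier transform of the characteristic function of $O$ keeps exactly those terms of $h$ with exponent in $O$. It does not change the image of $h$ in $\sigma_{-\det T_0}$, which is non-zero. Hence $c(h,m)\ne0$ for some rational $m\in O$. This $m$ is positive and integral outside $S$.

Put $T=\diag(m,1)$. By Witt's theorem, $T\cdot A\in\Omega$ for some $A\in\GL_2(\Q_S)$. Apply \eqref{eq:unfold} to $l(A)\xi\in Y$. At $p\notin S$ only $U'\SL_2(\Z_p)$ contributes, by \eqref{eq:torus}. At $S$ we have $\ell_T\circ\omega(l(A))=\ell_{T\cdot A}$. So $a(F_{l(A)\xi},T)$ is a non-zero multiple of $c(h,m)$, a contradiction.
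\end{proof}

We now pass to classical language. The transform in the next proof is that of \cite[Lemma 2.6]{Bo}.

\begin{lemma}\label{lem:classical}
There is an isomorphism $(E_M\otimes\cA)^{J_M}\to\cH_k(M,\chi)$, $\xi\mapsto h$, such that $F_\xi=C_M\cL_M(h)$.
\end{lemma}
\begin{proof}
The invariant elements are the functions $\xi(v)=g_v(M\tau)$, where $(g_v)$ is a cusp form of weight $k-1/2$ for the Weil representation of $(L_M,Q/M)$ that satisfies \eqref{eq:E}. For $\alpha,\beta\bmod f$, collect the components at $(M\alpha,T,\beta/f)$ into a $\C[D_M]$-valued function $g_{\alpha,\beta}$. With the slash action of weight $k-1/2$ and type $\rho_M$, the transformation law reads
$$g_{\alpha,\beta}|\sm1101=e\big(\tfrac{-\alpha\beta}f\big)g_{\alpha,\beta},\qquad g_{\alpha,\beta}|\sm0{-1}10=\frac1f\sum_{\alpha',\beta'}e\big(\tfrac{\alpha\beta'+\alpha'\beta}f\big)g_{\alpha',\beta'}.$$
Put $\hat g(c,d)=\sum_\beta e(d\beta/f)g_{-c,\beta}$. For row vectors $w\in(\Z/f\Z)^2$, the transformation law becomes $\hat g(w)|\gamma=\hat g(w\gamma)$, and \eqref{eq:E} becomes $\hat g(sw)=\chi(s)\hat g(w)$.

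Since $\chi$ is primitive, $\hat g$ is supported on the vectors of order $f$. These form one $\SL_2(\Z)$-orbit. So $\xi\mapsto h=\hat g(0,1)$ is an isomorphism onto $\cH_k(M,\chi)$, and $\hat g(0,r)=\chi(r)h$ for every integer $r$. Consequently $\hat\xi(0,T,r)=\chi(r)h_T(M\tau)$ if $r\in\Z$ and $T\in\Lambda$, and it is zero for all other rational $r,T$. Now apply \eqref{eq:borcherds}.
\end{proof}

\begin{thm}\label{thm:lift}
The map $\sum_M\cL_M\colon\bigoplus_{M\in\cM(N,f)}\cH_k(M,\chi)\to\SK_k(N,\chi)$ is well defined and bijective. In particular, $\SK_k(N,\chi)=0$ if $f\nmid N$.
\end{thm}
\begin{proof}
Theorem \ref{thm:local} and Frobenius reciprocity give $\cX^\chi\cong\bigoplus_M(E_M\otimes\cA)^{J_M}$. By Lemma \ref{lem:classical}, it suffices to show that $\xi\mapsto F_\xi$ maps $\cX^\chi$ bijectively to $\SK_k(N,\chi)$.

For $\xi\in\cX^\chi$, the function $(\tilde\chi\circ\nu)\Theta(\xi)$ is $K_N$-invariant. So it is the adelisation of $F_\xi\in S_k(\G_1(N))$, and Proposition \ref{prop:inj} gives injectivity. An irreducible subspace of the representation generated by $\Theta(\xi)$ consists of theta lifts. By adjointness its lift back to $H$ is non-zero, and Theorem \ref{thm:PS} gives $F_\xi\in\SK_k(N,\chi)$.

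Finally, let $0\ne F\in\SK_k(N,\chi)$. The form $\Phi$ of Lemma \ref{lem:descent} transforms under $K_N$ by $\chi\circ\nu$, so the element $\xi$ found there may be projected to $\cX^\chi$. Hence $F$ is not orthogonal to the image. This proves surjectivity.
\end{proof}

\section{Maass relations}
For $F\in S_k(\G_1(N))$ put
$$a^*(F,T)=\sum_{r|\cont T}\mu(r)\chi(r)r^{k-1}a(F,T/r).$$
By M\"obius inversion, condition (ii) of the introduction says that $a^*(F,T)$ depends only on $\det T$ and $T\bmod N/f$. We prove the converse from a condition that looks much weaker.

\begin{dfn}
The form $F$ satisfies $(W_\chi)$ if for each $T\in\cP$ there is an integer $N_T\ge1$ such that
\begin{equation}\label{eq:W}
a(F,T')=\sum_{s|n}\mu(s)\chi(s)s^{k-1}a(F,nT/s)
\end{equation}
for all $n\ge1$ and $T'\in\cP$ with
$$\gcd(n,N_T)=1,\quad\det T'=n^2\det T,\quad\cont T'=\cont T,\quad T'\equiv nT\bmod N_T.$$
\end{dfn}

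We may replace $N_T$ by any multiple, so these forms make up a vector space. If $\gcd(n,\cont T)=1$, the right side of \eqref{eq:W} equals $\sum_{r|\cont T}\chi(r)r^{k-1}a^*(F,nT/r)$. Hence (ii) implies $(W_\chi)$, with $N_T=N\cont T$. Also (iii) implies (ii), since each $M\in\cM(N,f)$ divides $N/f$. By Theorem \ref{thm:lift},
\begin{equation}\label{eq:forward}
\text{every element of $\SK_k(N,\chi)$ satisfies $(W_\chi)$.}
\end{equation}

\begin{lemma}\label{lem:types}
If $F$ satisfies $(W_\chi)$, every component of $F$ has a type. If moreover the numbers $\det T$ with $a(F,T)\ne0$ lie in finitely many square classes, every component has two distinct types.
\end{lemma}
\begin{proof}
For $T=[a,b,c]\in\cP$ put $T_n=[an^2,bn,c]$ and $m=\det T/c$. Let $n$ be close to $1$ in $\hat\Z$. Then $T'=T_n$ is allowed in \eqref{eq:W}, and $a(F,T_n)=c(h_{b,c},n^2m)$ by \eqref{eq:FJ}. Lemma \ref{lem:limit} gives
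$$\lim_nn^{1-k}a(F,T_n)=\vartheta(T),\qquad\vartheta(T):=c(h_{b,c}^\theta,m).$$
Take $n=p$ and use \eqref{eq:W} and \eqref{eq:hecke}. The $T$-th coefficient of $p^{1-k}F|T(p)-F$ then tends to $\vartheta(T)$. The components $F_i$ are linearly independent, so the limits $\epsilon_i=\lim_p(p^{1-k}\lambda_i(p)-1)$ exist, and
\begin{equation}\label{eq:eps}
\sum_i\epsilon_ia(F_i,T)=\vartheta(T).
\end{equation}
By \eqref{eq:hecke}, $\epsilon_ia(F_i,T)=\lim_p\big(p^{1-k}a(F_i,pT)-a(F_i,T)\big)$ for every $T$. Apply this twice, sum over $i$, and use \eqref{eq:W} for a product $n=pq$ of two primes:
$$\sum_i\epsilon_i^2a(F_i,T)=\lim_q\lim_p\,(pq)^{1-k}a(F,T_{pq})=\vartheta(T).$$
Thus $\epsilon_i^2=\epsilon_i$, and $\epsilon_i\in\{0,1\}$. Under the additional hypothesis, Vign\'eras' theorem gives $\vartheta(T)=a(F,T)$. Then all $\epsilon_i=1$ by \eqref{eq:eps}.

Choose a multiple $N'$ of $N$ such that $\mathrm{Re}\,p^{1-k}\lambda_i(p)\ge\frac34+\epsilon_i$ for all $p\equiv1\bmod N'$. Let $S$ contain the primes dividing $N'$. The Satake parameters are bounded by $p^{1/2}$, so as $s$ decreases to $3/2$,
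\begin{align*}
\sum_{\eta\bmod N'}\log|L^S(s,\Pi_i\otimes\tilde\eta^{-1})|
&=|(\Z/N'\Z)^\times|\sum_{p\equiv1\bmod N'}\frac{\mathrm{Re}\,\lambda_i(p)}{p^{s+k-3/2}}+O(1)\\
&\ge\Big(\frac34+\epsilon_i\Big)\log\frac1{s-3/2}+O(1).
\end{align*}
The product of these $L$-functions therefore has a pole of order at least $1+\epsilon_i$. Each factor has at most a simple pole, so $\Pi_i$ has at least $1+\epsilon_i$ types.
\end{proof}

Let $\eta_T$ be the quadratic character of $\Q(\sqrt{\disc T})$. Products of characters are taken to be primitive.

\begin{lemma}\label{lem:separate}
For each primitive $\chi$ let $F_\chi$ satisfy $(W_\chi)$. Suppose that almost all $F_\chi$ vanish and that $\sum_\chi F_\chi=0$. Then $a(F_\chi,T)+a(F_{\chi\eta_T},T)=0$ for all $\chi$ and all $T\in\cP$.
\end{lemma}
\begin{proof}
Let $N'$ be a common multiple of $\disc T$ and of the relevant numbers $N_T$. Let $p\nmid2N'$ and $\eta_T(p)=1$. Over $\Z_p$ the form $T$ is equivalent to $xy$. On the sublattice spanned by $(1,p)$ and $(0,p^2)$, the latter is $p$ times a primitive form. Let $A$ be a basis matrix, of determinant $p^2$, of the corresponding sublattice of $\Z^2$. After multiplying on the right by an element of $\SL_2(\Z)$, we have $A\equiv p1_2\bmod2N'$.

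Then $T'={}^t\!ATA/p$ is allowed in \eqref{eq:W} with $n=p$. Summing over $\chi$ gives $\sum_\chi\chi(p)a(F_\chi,T)=0$. Hence $(1+\eta_T(p))\sum_\chi\chi(p)a(F_\chi,T)=0$ for almost all primes $p$. The lemma follows from Dirichlet's theorem and the linear independence of characters.
\end{proof}

Together with Theorem \ref{thm:lift}, the next result proves the theorem of the introduction.

\begin{thm}\label{thm:main}
A form $F\in S_k(\G_1(N))$ lies in $\SK_k(N,\chi)$ if and only if it satisfies $(W_\chi)$. For $f|N$, the conditions \textup{(i)}, \textup{(ii)}, \textup{(iii)} and $(W_\chi)$ are equivalent.
\end{thm}
\begin{proof}
We have seen that (i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow(W_\chi)$. Let $F$ satisfy $(W_\chi)$. By \eqref{eq:forward} we may subtract its components of type $\chi$. So assume that there are none; we must show that $F=0$.

By Lemma \ref{lem:types}, each component $F_i$ has a type $\chi_i\ne\chi$, and it satisfies $(W_{\chi_i})$ by \eqref{eq:forward}. Lemma \ref{lem:separate}, applied to $-F+\sum_iF_i=0$, gives
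\begin{equation}\label{eq:support}
a(F,T)=\sum_{i:\ \chi_i=\chi\eta_T}a(F_i,T).
\end{equation}
So only finitely many characters $\eta_T$ occur in the support of $F$. By Lemma \ref{lem:types}, each $F_i$ has a second type $\chi_i'\ne\chi_i$. Apply Lemma \ref{lem:separate} to $F_i-F_i=0$, with the types $\chi_i$ and $\chi_i'$. It shows that $a(F_i,T)\ne0$ implies $\chi_i'=\chi_i\eta_T$.

If $a(F,T)\ne0$, then \eqref{eq:support} provides $i$ with $a(F_i,T)\ne0$ and $\chi_i=\chi\eta_T$. Then $\chi_i'=\chi$, contrary to our assumption. Hence $F=0$.
\end{proof}

We now specialise to the groups of \cite{Ma}. Let $f|N_2$, and let $S_k(\G_0(N_1,N_2),\chi)$ be the space of cusp forms with character $\sm ABCD\mapsto\chi(\det D)$. Let $I\subset\GL_2(\hat\Z)$ be the subgroup defined by $N_1|A_{12}$.

\begin{lemma}\label{lem:levi}
Let $F\in S_k(\G_0(N_1,N_2),\chi)\cap\SK_k(N_2,\chi)$. Suppose that $T,T'\in\cP$ have the same determinant, and that $T'\equiv T\cdot A\bmod N_2/f$ for some $A\in I$. Then $a^*(F,T)=a^*(F,T')$.
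\end{lemma}
\begin{proof}
For $A\in I$, the element $l(A)$ acts on $\Phi_F$ by $\chi(\det A)^{-1}$. So it fixes $(\tilde\chi^{-1}\circ\nu)\Phi_F=\Theta(\xi)$. It also preserves each $(E_M\otimes\cA)^{J_M}$. Averaging $\xi$ over $I$, we obtain (iii) with $c_{h_M}(m,\gamma\cdot A)=c_{h_M}(m,\gamma)$. Since $a^*(F,T)=\sum_Mc_{h_M}(\det T/M,T)$, the claim follows.
\end{proof}

The hypothesis can be checked one prime at a time, using three facts over $\Z_p$.
\begin{enumerate}
\item[(a)] Two elements of $\Lambda$ with equal determinant are congruent modulo $\Lambda_0$.
\item[(b)] If $c$ is a unit, then $[a,b,c]\cdot\diag(c,1)=[ac,b,1]$.
\item[(c)] The primitive elements of $\Lambda$ with given determinant form one $\GL_2(\Z_p)$-orbit. Indeed, make $c$ a unit, apply (b), and reduce $b$ modulo $2$.
\end{enumerate}

\begin{cor}\label{cor:G0}
A form $F\in S_k(\G_0(N),\chi)$ lies in $\SK_k(N,\chi)$ if and only if $a^*(F,T)$ depends only on $\det T$ and $\gcd(\cont T,N/f)$.
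\end{cor}
\begin{proof}
The condition implies (ii). Conversely, let $T,T'$ have the same two invariants, and put $M=N/f$. At a prime with $\ord_p\cont T<\ord_pM$, they lie in one orbit by (c). At any other prime, $T\equiv T'\bmod M$ by (a) applied to $T/M$ and $T'/M$. Now use Lemma \ref{lem:levi}.
\end{proof}

\begin{cor}\label{cor:marzec}
Let $F\in S_k(\G_0(N_1,N_2),\chi)$. If $F\in\SK_k(N_2,\chi)$, then
$$a(F,L[a,b,c])=\sum_{r|\gcd(a,b,c)}\chi(r)r^{k-1}a(F,L[ac/r^2,b/r,1])$$
whenever $[a,b,c]\in\cP$, $L|N_2^\infty$, $\gcd(a,b,c,N_2)=1$ and $\gcd(c,N_1)=1$. For $N_1=1$ the converse holds.
\end{cor}
\begin{proof}
Put $T=[a,b,c]$ and $T^{(r)}=[ac/r^2,b/r,1]$. Since $\gcd(L,\cont T)=1$,
$$a(F,LT)=\sum_{r|\cont T}\chi(r)r^{k-1}\sum_{s|L}\chi(s)s^{k-1}a^*\Big(F,\frac Ls\,\frac Tr\Big).$$
Lemma \ref{lem:levi} allows us to replace $T/r$ by $T^{(r)}$: use (b) at $p|N_1$, (c) at the other $p|N_2$, and (a) elsewhere. The inner sum then equals $a(F,LT^{(r)})$.

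For the converse let $N_1=1$. By $\SL_2(\Z)$-invariance, $a(F,L[a,b,1])$ is a function $\alpha_L(b^2-4a)$. Let $T$ be as above and let $n$ be coprime to $N_2\cont T$. By the assumed relations, both sides of \eqref{eq:W} for the matrix $LT$ equal
$$\sum_{r|\cont T}\chi(r)r^{k-1}\alpha_L(n^2\disc T/r^2).$$
So $(W_\chi)$ holds, and Theorem \ref{thm:main} applies.
\end{proof}

If $\big(\frac{b^2-4ac}p\big)=-1$, then $p\nmid c$. So Corollary \ref{cor:marzec} contains \eqref{eq:marzec}.

\begin{rem}
The condition $p\nmid c$ is needed at each $p|N_1$. Let $F$ be the Gritsenko lift \cite{Gr} of a non-zero Jacobi cusp form of index $p$. It is paramodular of level $p$, so it has level $\G_0(N_1,N_2)$, and it is of type $1$. Its coefficients vanish unless $p|c$, so the right side of \eqref{eq:marzec} is zero for $L=1$. But every coefficient of the Jacobi form occurs among the $a(F,[1,b,c])$.
\end{rem}

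\begin{rem}
The modulus $M=N/f$ in (ii) cannot be replaced by a proper divisor whenever $\cH_k(1,\chi)\ne0$. This is the case for all large $k$ with $(-1)^k=\chi(-1)$. Take $0\ne F_0\in\SK_k(f,\chi)$ and put $F(Z)=F_0(MZ)$. Then $a^*(F,T)=a^*(F_0,T/M)$ for $T\in M\Lambda$, and $a^*(F,T)=0$ otherwise. So $F\in\SK_k(N,\chi)$ by (ii). Choose $T_0$ with $a^*(F_0,T_0)\ne0$. For a prime $p|M$, choose a primitive $T_1\in\cP$ with $\det T_1=p^2\det T_0$. The matrices $MT_0$ and $(M/p)T_1$ have the same determinant, and they are congruent modulo $M/p$ by (a). Yet $a^*(F,\cdot)$ is non-zero at the first and zero at the second.
\end{rem}

\end{document}
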